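\documentclass[a4paper,10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\I}{\mathcal{I}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title[A short proof for the fractional anisotropic Calder\'on problem]{A short proof of uniqueness in the fractional anisotropic Calder\'on problem with external data}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Feizmohammadi, Ghosh, Krupchyk, R\"uland, Sj\"ostrand and Uhlmann showed that a smooth Riemannian metric on $\R^n$, $n\ge2$, Euclidean near infinity and known outside a bounded domain, is determined up to the natural gauge by the partial exterior Dirichlet--to--Neumann map of its fractional Laplacian. We give a short proof based on the wave propagator. D'Alembert's formula eliminates the contribution of the interior Green operator to the data, and the isometry is read off from the support of the kernel of a unitary operator. The proof uses no boundary regularity theory, pseudodifferential calculus, extension problem or heat kernel, and it quotes no result on inverse problems. The boundary of the domain need not be smooth.
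\end{abstract}

\maketitle

\section{Introduction and statement of results}

In the anisotropic Calder\'on problem one tries to recover a Riemannian metric on a compact manifold, up to a diffeomorphism fixing the boundary, from the Cauchy data of its harmonic functions; see \cite{Uhlmann}. The nonlocal version, which goes back to \cite{GSU}, replaces the Laplacian by a fractional power and the boundary by the exterior of a domain. For smooth metrics on $\R^n$ this version was solved by Feizmohammadi, Ghosh, Krupchyk, R\"uland, Sj\"ostrand and Uhlmann \cite{FGKRSU}. Our aim is to give a short, self-contained proof of their theorem.

Fix $n\ge2$ and $\alpha\in(0,1)$. Call a $C^\infty$ Riemannian metric $g$ on $\R^n$ \emph{admissible} if it is Euclidean outside some compact set. Such a metric is complete, and the spectral theorem on $L^2(\R^n;dV_g)$ defines $(-\Delta_g)^\alpha$. Let $\Omega\subset\R^n$ be open and bounded, and let $W_1,W_2$ be nonempty open subsets of $\Omega_e=\R^n\setminus\overline\Omega$. For $f\in C_0^\infty(W_1)$ the problem
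\begin{equation}\label{eq_dirichlet}
(-\Delta_g)^\alpha u=0\quad\text{in }\Omega,\qquad u=f\quad\text{in }\Omega_e,
\end{equation}
has exactly one energy solution $u^f\in H^\alpha(\R^n)$; see Section~\ref{sec_green}. The measurements are given by the partial exterior Dirichlet--to--Neumann map
\[
\Lambda_g^{W_1,W_2}f=\big((-\Delta_g)^\alpha u^f\big)\big|_{W_2},\qquad f\in C_0^\infty(W_1).
\]

\begin{thm}\label{thm_main}
Let $n\ge2$ and $\alpha\in(0,1)$. Let $\Omega\subset\R^n$ be a bounded open set whose exterior $\Omega_e$ is connected, and let $W_1,W_2$ be nonempty open subsets of $\Omega_e$. Suppose that two admissible metrics satisfy
\[
g_1=g_2\quad\text{on }\Omega_e\qquad\text{and}\qquad \Lambda_{g_1}^{W_1,W_2}=\Lambda_{g_2}^{W_1,W_2}.
\]
Then $g_1=\Phi^*g_2$ for a $C^\infty$ diffeomorphism $\Phi$ of $\R^n$ which fixes every point of $\Omega_e$.
\end{thm}

This is \cite[Theorem 1.1]{FGKRSU}, without the assumption made there that $\p\Omega$ is smooth.

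The two proofs in \cite{FGKRSU} go from the data to the full exterior map, then to a source--to--solution map, then to the heat kernel, and they end by quoting an inverse theorem for the wave equation \cite{HLOS}. Their main technical burden is to show that $(-\Delta_g)^\alpha u$ has no part carried by $\p\Omega$. This is done with Vishik--Eskin estimates, obtained from pseudodifferential calculus in one proof and from a degenerate elliptic extension in the other.

We argue instead as follows. Put $P_j=-\Delta_{g_j}$ and $C_j(t)=\cos(t\sqrt{P_j})$, and let $G_j$ be the Green operator of $P_j^\alpha$ in $\Omega$. The data amount to the bilinear form
\[
(f,P_j^\alpha h)_{g_j}-(G_jP_j^\alpha f,P_j^\alpha h)_{g_j},\qquad f\in C_0^\infty(W_1),\quad h\in C_0^\infty(W_2),
\]
and the difficulty is to separate its two terms. The first term does not change when a Laplacian is moved from $f$ to $h$. If the data agree, the difference of the second terms must therefore have the same property. By the Weierstrass approximation theorem, this means that
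\[
K(s,t)=(G_1C_1(s)f,C_1(t)h)_{g_1}-(G_2C_2(s)f,C_2(t)h)_{g_2}
\]
solves $\p_s^2K=\p_t^2K$. A wave needs a positive time to travel from the support of $f$ to $\Omega$. Thus $K$ vanishes for small $s$, and hence everywhere. What remains of the data says that $C_1(t)$ and $C_2(t)$ agree in the exterior. The rule $C_1(t)f\mapsto C_2(t)f$ then defines a unitary operator, and the support of its kernel turns out to be the graph of $\Phi$.

Besides textbook analysis and geometry, we use three classical results, all stated in Section~\ref{sec_prelim}: finite speed of propagation, Tataru's unique continuation theorem, and the Myers--Steenrod theorem. The first two also underlie the theorem of \cite{HLOS} quoted in \cite{FGKRSU}.

\begin{rem}\label{rem_potential}
All that is used about $G_j$ is Lemma~\ref{lem_green}. By the Fredholm alternative, that lemma remains true for the equation $((-\Delta_{g_j})^\alpha+q_j)u=0$ in $\Omega$, where $q_j\in L^\infty(\Omega;\R)$ and $0$ is not a Dirichlet eigenvalue. The same proof therefore determines the metric in the presence of unknown potentials of this kind.
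\end{rem}

\subsection{Previous literature}
Exterior measurements were first used in \cite{GSU}, to recover a potential. Metrics on closed manifolds were recovered from source--to--solution data in \cite{Fei,FGKU}. We borrow from \cite{FGKU} the device of applying the data to $\Delta_g^kf$ in order to produce vanishing moments. It is used there with the heat semigroup; in \cite[Section 4]{Ruland} the wave kernel is reached from such data by way of the extension problem. Another line of work reduces exterior data to local boundary data \cite{GU,CGRU}. For general smooth coefficients and $n\ge3$ it has to be completed by a solution of the much harder local problem, for which see the recent preprint \cite{OpenAI}. For $n=2$, local data do not detect the conformal factor of a metric.

The work closest to our Proposition~\ref{prop_wave} is that of Feizmohammadi, Krupchyk and Uhlmann \cite{FKU}, who recover a closed manifold together with a potential. They apply a heat comparison principle, pass to resolvents by a Laplace transform, transpose, apply the principle again, and remove an unknown inverse operator by an ordinary differential equation in time. They then return to the heat kernel and quote the geometric theorem stated in \cite{FGKRSU}. Thus the scheme of two moment arguments followed by an evolution equation already occurs in \cite{FKU}. Here it is carried out on one scalar function of two wave times, with no need for Gaussian estimates, resolvents, or a passage from heat to waves. A Euclidean companion to \cite{FKU} is announced there. We have not seen it, and we claim no priority for Remark~\ref{rem_potential}.

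The other ingredients have the following sources. The splitting of the data into a direct term and an interior correction is the usual Schur complement formula; see for instance \cite{Lin}. Functions of the Laplacian are synthesized from the wave propagator in \cite{CGT}, and the wave equation was used in \cite{Masuda} to prove unique continuation for square roots of elliptic operators. Lemma~\ref{lem_moment} is a one-dimensional form of M.~Riesz's argument by inversion and moments \cite{Riesz}.

Proposition~\ref{prop_isometry} is a known consequence of the boundary control method of Belishev and Kurylev \cite{BK,KKL}. See \cite[Theorem 2]{HLOS}, and \cite[Theorem 1.1]{SS} for the fact that the isometry fixes the observation set. Our proof keeps three ideas of that method: Blagoveshchenskii's computation of inner products of waves, approximate controllability, and the labelling of points by distance functions. Working with the support of a kernel makes it unnecessary to reconstruct the distance functions or coordinates. Related operator-theoretic approaches are found in \cite{ABE,BD}.

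\subsection{Organization of the paper}
Section~\ref{sec_prelim} contains the facts that concern a single metric. Theorem~\ref{thm_main} is proved in Section~\ref{sec_proof}.

\section{The exterior Dirichlet problem and the wave propagator}\label{sec_prelim}

In this section $g$ is an admissible metric, $P=-\Delta_g$, and $(\cdot,\cdot)_g$ and $\|\cdot\|$ are the inner product and norm of $L^2=L^2(\R^n;dV_g)$. It suffices to work with real-valued functions. We write $L^2(E)$ for the subspace of functions vanishing almost everywhere outside $E$. The Riemannian distance $d_g$ is comparable to the Euclidean one, and we put
\[
B_g(E,r)=\{x\in\R^n: d_g(x,E)<r\},\qquad 0<r\le\infty .
\]

\subsection{The Green operator}\label{sec_green}
The domain of $P^{1/2}$ is $H^1(\R^n)$. By interpolation, the domain of $P^{\alpha/2}$ is $H^\alpha(\R^n)$, and the graph norm is equivalent to the Sobolev norm. For $u\in H^\alpha(\R^n)$, the distribution $P^\alpha u\in H^{-\alpha}(\R^n)$ is defined by
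\[
\langle P^\alpha u,|g|^{1/2}v\rangle=\E(u,v):=(P^{\alpha/2}u,P^{\alpha/2}v)_g,\qquad v\in H^\alpha(\R^n),
\]
where $|g|=\det g$. Let $H_0^\alpha(\Omega)$ be the closure of $C_0^\infty(\Omega)$ in $H^\alpha(\R^n)$. An \emph{energy solution} of \eqref{eq_dirichlet} is a function $u\in f+H^\alpha_0(\Omega)$ such that $\E(u,v)=0$ for all $v\in H_0^\alpha(\Omega)$. When $\p\Omega$ is smooth, $H_0^\alpha(\Omega)$ consists of all elements of $H^\alpha(\R^n)$ supported in $\overline\Omega$, so this is the notion used in \cite{FGKRSU}.

\begin{lem}\label{lem_green}
The problem \eqref{eq_dirichlet} has a unique energy solution. Moreover, there is a bounded operator $G$ on $L^2$ with $G=1_\Omega G1_\Omega$ such that, for all $f\in C_0^\infty(W_1)$ and $h\in C_0^\infty(W_2)$,
\begin{equation}\label{eq_schur}
\langle\Lambda_g^{W_1,W_2}f,|g|^{1/2}h\rangle=(f,P^\alpha h)_g-(GP^\alpha f,P^\alpha h)_g .
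\end{equation}
\end{lem}

\begin{proof}
The form $\E$ is coercive on $H_0^\alpha(\Omega)$. Otherwise there are $v_k\in H_0^\alpha(\Omega)$ with $\|v_k\|=1$ and $\E(v_k,v_k)\to0$. By Rellich's theorem a subsequence converges in $L^2$ to some $v\ne0$ with $P^{\alpha/2}v=0$. Then $P^{1/2}v=0$, so $v$ is a nonzero constant in $L^2$, which is absurd.

Hence for each $a\in L^2$ there is a unique $Ga\in H_0^\alpha(\Omega)$ with $\E(Ga,v)=(a,v)_g$ for all $v\in H_0^\alpha(\Omega)$, and $G$ is bounded. Since $H_0^\alpha(\Omega)\subset L^2(\Omega)$, we have $G=1_\Omega G1_\Omega$. The unique energy solution is $u^f=f-GP^\alpha f$, and the left-hand side of \eqref{eq_schur} equals $\E(u^f,h)=(u^f,P^\alpha h)_g$.
\end{proof}

\subsection{The fractional Laplacian and the wave propagator}
The operators $C(t)=\cos(t\sqrt P)$ are self-adjoint contractions, even in $t$, and
\begin{equation}\label{eq_cos}
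2C(s)C(t)=C(s+t)+C(s-t).
\end{equation}
For $f\in C_0^\infty(\R^n)$, the function $C(t)f$ is a smooth solution of the wave equation. All its $t$-derivatives are bounded in $L^2$, and $\p_t^2C(t)f=C(t)\Delta_gf$. Finite speed of propagation (see \cite{CGT}) states that for every nonempty open set $E$,
\begin{equation}\label{eq_speed}
C(t)L^2(E)\subset L^2(B_g(E,r)),\qquad |t|<r .
\end{equation}

For a function $F$ of $t$, set
\[
\I_tF=c_\alpha\int_0^\infty F(t)\,\frac{dt}{t^{1+2\alpha}},\qquad \frac1{c_\alpha}=\int_0^\infty(\cos t-1)\,\frac{dt}{t^{1+2\alpha}}\in(-\infty,0).
\]
Scaling gives $\I_t(\cos(t\sqrt\lambda)-1)=\lambda^\alpha$ for $\lambda\ge0$. By the spectral theorem,
\begin{equation}\label{eq_power}
P^\alpha f=\I_t\big(C(t)f-f\big),\qquad f\in C_0^\infty(\R^n).
\end{equation}
The integral converges absolutely in $L^2$, because $\|C(t)f-f\|\le\min(2\|f\|,t^2\|Pf\|)$.

\subsection{Unique continuation for the wave equation}
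We use Tataru's theorem \cite{Tataru} in its standard global form; see \cite{KKL} and \cite[Section 3.5]{LL}.

\begin{thm}[Tataru]\label{thm_tataru}
Let $E\subset N\subset\R^n$ be nonempty open sets and let $0<r\le\infty$. Suppose that $w\in H^1_{\mathrm{loc}}((-r,r)\times N)$ solves $(\p_t^2-\Delta_g)w=0$ and vanishes on $(-r,r)\times E$. If $x$ can be joined to $E$ by a curve in $N$ of $g$-length less than $r$, then $w$ vanishes in a neighborhood of $(0,x)$.
\end{thm}

Approximate controllability follows by the usual duality argument.

\begin{lem}\label{lem_control}
Let $E\subset\R^n$ be open and nonempty, and let $0<r\le\infty$. The functions $C(t)a$ with $a\in L^2(E)$ and $|t|<r$ span a dense subspace of $L^2(B_g(E,r))$.
\end{lem}

\begin{proof}
These functions lie in $L^2(B_g(E,r))$ by \eqref{eq_speed}. If $b\in L^2$ is orthogonal to all of them, then $C(t)b=0$ on $E$ for $|t|<r$. The solution
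\[
w(t)=\int_0^tC(s)b\,ds=\frac{\sin(t\sqrt P)}{\sqrt P}\,b
\]
of the wave equation belongs to $C(\R;H^1)\cap C^1(\R;L^2)$ and vanishes on $(-r,r)\times E$. Theorem~\ref{thm_tataru} with $N=\R^n$ shows that $b=\p_tw(0)$ vanishes on $B_g(E,r)$.
\end{proof}

\subsection{Two facts about the Riemannian distance}
The first is from \cite{MS}; see also \cite{Palais}.

\begin{thm}[Myers--Steenrod]\label{thm_MS}
A distance preserving bijection $\Phi:(M_1,g_1)\to(M_2,g_2)$ between connected $C^\infty$ Riemannian manifolds without boundary is a $C^\infty$ diffeomorphism, and $\Phi^*g_2=g_1$.
\end{thm}

The second is a well-known shortcut argument.

\begin{lem}\label{lem_separate}
If $d_g(x,p)=d_g(x',p)$ for all $p$ in a nonempty open set $O$, then $x=x'$.
\end{lem}

\begin{proof}
Take $p\in O\setminus\{x\}$ and a unit speed minimizing geodesic $\gamma:[0,\ell]\to\R^n$ from $p$ to $x$. Choose $\varepsilon\in(0,\ell)$ with $q=\gamma(\varepsilon)\in O$. Follow $\gamma$ from $p$ to $q$, and then a minimizing geodesic from $q$ to $x'$. This path has length $\varepsilon+d_g(q,x')=\varepsilon+d_g(q,x)=\ell=d_g(p,x')$. It is minimizing, hence an unbroken geodesic, and so it coincides with $\gamma$. Thus $x'=\gamma(\ell)=x$.
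\end{proof}

\section{Proof of Theorem \ref{thm_main}. The wave propagator approach}\label{sec_proof}

From now on $g_1,g_2$ are admissible metrics which agree on the connected set $\Omega_e$. An index $j=1,2$ marks the objects of Section~\ref{sec_prelim} that belong to $g_j$, and $\Delta$ is the common Laplace--Beltrami operator on $\Omega_e$. Theorem~\ref{thm_main} is the combination of Propositions~\ref{prop_wave} and~\ref{prop_isometry} below.

\subsection{An auxiliary moment lemma}

\begin{lem}\label{lem_moment}
Let $F\in C^\infty(\R)$ be even, bounded together with each of its derivatives, and zero on $(-\delta,\delta)$ for some $\delta>0$. If $\I_t\p_t^{2k}F=0$ for $k=0,1,2,\dots$, then $F=0$.
\end{lem}

\begin{proof}
Integrating by parts $2k$ times, we get
\[
\int_\delta^\infty t^{-2k}\,F(t)\,\frac{dt}{t^{1+2\alpha}}=0,\qquad k=0,1,2,\dots.
\]
The image of $F(t)t^{-1-2\alpha}\,dt$ under the injective map $t\mapsto t^{-2}$, $t\ge\delta$, is thus a finite signed measure on $[0,\delta^{-2}]$ which annihilates all polynomials. By the Weierstrass theorem it is zero.
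\end{proof}

\subsection{From the partial exterior Dirichlet--to--Neumann map to the wave propagator in the exterior}

\begin{prop}\label{prop_wave}
If $\Lambda_{g_1}^{W_1,W_2}=\Lambda_{g_2}^{W_1,W_2}$, then
\begin{equation}\label{eq_wave_data}
(f,C_1(t)h)_{g_1}=(f,C_2(t)h)_{g_2}
\end{equation}
for all $t\in\R$ and all $f,h\in C_0^\infty(\Omega_e)$.
\end{prop}

\begin{proof}
The hypothesis persists when $W_1$ and $W_2$ are made smaller. We may therefore assume that the mutual distances of $W_1$, $W_2$ and $\Omega$ exceed some $\delta>0$ in both metrics. For $f\in C_0^\infty(W_1)$ and $h\in C_0^\infty(W_2)$, put
\begin{align*}
H(t)&=(f,C_1(t)h)_{g_1}-(f,C_2(t)h)_{g_2},\\
K(s,t)&=(G_1C_1(s)f,C_1(t)h)_{g_1}-(G_2C_2(s)f,C_2(t)h)_{g_2}.
\end{align*}
These functions are smooth, even in each variable, and bounded together with each of their derivatives. By \eqref{eq_speed} and $G_j=1_\Omega G_j1_\Omega$,
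\begin{equation}\label{eq_gap}
H(t)=0\ \text{ if }|t|<\delta,\qquad K(s,t)=0\ \text{ if }|s|<\delta\text{ or }|t|<\delta .
\end{equation}
Thus the integrals of $H$, $K$ and their derivatives below are taken against a finite measure on $[\delta,\infty)$, and we may differentiate under the integral sign.

Insert \eqref{eq_power} into \eqref{eq_schur}. Since $(f,h)_{g_j}=0$ and $1_\Omega f=1_\Omega h=0$, the hypothesis becomes
\[
\I_t\big(H(t)-\I_sK(s,t)\big)=0 .
\]
We may replace $f$ and $h$ by $\Delta^kf\in C_0^\infty(W_1)$ and $\Delta^lh\in C_0^\infty(W_2)$. This replaces $K$ by $\p_s^{2k}\p_t^{2l}K$. It replaces $H$ by $\p_t^{2k+2l}H$, because $P_j$ is self-adjoint and commutes with $C_j(t)$. Hence
\[
\I_t\,\p_t^{2l}\big(\p_t^{2k}H(t)-\I_s\p_s^{2k}K(s,t)\big)=0,\qquad k,l\ge0 .
\]
For each fixed $k$, Lemma~\ref{lem_moment} applies to the function in parentheses and gives
\begin{equation}\label{eq_key}
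\p_t^{2k}H(t)=\I_s\p_s^{2k}K(s,t),\qquad t\in\R,\quad k\ge0 .
\end{equation}
Differentiate \eqref{eq_key} twice in $t$, and subtract the result from \eqref{eq_key} with $k+1$ in place of $k$. The function $H$ drops out, and we are left with
\[
\I_s\,\p_s^{2k}(\p_s^2-\p_t^2)K(s,t)=0,\qquad t\in\R,\quad k\ge0 .
\]
Lemma~\ref{lem_moment}, now in the variable $s$, shows that $(\p_s^2-\p_t^2)K=0$ on $\R^2$. By \eqref{eq_gap} the Cauchy data of $K$ at $s=0$ vanish, so $K=0$ by d'Alembert's formula. Then \eqref{eq_key} with $k=0$ gives $H=0$. This proves \eqref{eq_wave_data} for $f\in C_0^\infty(W_1)$ and $h\in C_0^\infty(W_2)$.

It remains to enlarge the two sets. For $h\in C_0^\infty(W_2)$, the function $C_1(t)h-C_2(t)h$ solves $(\p_t^2-\Delta)w=0$ on $\R\times\Omega_e$, and we have just shown that it vanishes on $\R\times W_1$. Since $\Omega_e$ is connected, Theorem~\ref{thm_tataru} with $N=\Omega_e$ and $r=\infty$, applied to all time translates, shows that it vanishes on $\R\times\Omega_e$. So \eqref{eq_wave_data} holds for $f\in C_0^\infty(\Omega_e)$ and $h\in C_0^\infty(W_2)$. Both sides of \eqref{eq_wave_data} are symmetric in $f$ and $h$, and the same argument with their roles exchanged completes the proof.
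\end{proof}

\subsection{From the wave propagator in the exterior to the isometry}

\begin{prop}\label{prop_isometry}
If \eqref{eq_wave_data} holds for all $t\in\R$ and $f,h\in C_0^\infty(\Omega_e)$, then $g_1=\Phi^*g_2$ for a $C^\infty$ diffeomorphism $\Phi$ of $\R^n$ which fixes every point of $\Omega_e$.
\end{prop}

\begin{proof}
\emph{Step 1: A unitary operator.} By \eqref{eq_cos} and \eqref{eq_wave_data}, the inner products $(C_j(s)f,C_j(t)h)_{g_j}$ with $f,h\in C_0^\infty(\Omega_e)$ do not depend on $j$. By Lemma~\ref{lem_control} with $r=\infty$, the functions $C_j(t)f$ span a dense subspace of $L^2(\R^n;dV_{g_j})$. Hence there is a unitary operator $U:L^2(\R^n;dV_{g_1})\to L^2(\R^n;dV_{g_2})$ such that
\[
UC_1(t)f=C_2(t)f,\qquad t\in\R,\quad f\in C_0^\infty(\Omega_e).
\]
Taking $t=0$ shows that $U$ is the identity on $L^2(\Omega_e)$. By \eqref{eq_cos} and density, $UC_1(t)=C_2(t)U$ on the whole space.

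Let $S\subset\R^n\times\R^n$ be the support of the Schwartz kernel of the bilinear form $(a,b)\mapsto(Ua,b)_{g_2}$. Thus $S$ is closed, and for open sets $X,Y\subset\R^n$,
\begin{equation}\label{eq_support}
S\cap(X\times Y)=\emptyset\quad\Longleftrightarrow\quad UL^2(X)\perp L^2(Y).
\end{equation}

\emph{Step 2: Distances on $S$.} We claim that for nonempty open sets $E_1,E_2$,
\begin{equation}\label{eq_distance}
UL^2(E_1)=L^2(E_2)\quad\Longrightarrow\quad d_{g_1}(x,E_1)=d_{g_2}(y,E_2)\ \text{ for all }(x,y)\in S .
\end{equation}
Indeed, Lemma~\ref{lem_control} and $UC_1(t)=C_2(t)U$ give $UL^2(B_{g_1}(E_1,r))=L^2(B_{g_2}(E_2,r))$ for every $r>0$. If $d_{g_1}(x,E_1)<r<d_{g_2}(y,E_2)$, then \eqref{eq_support} with $X=B_{g_1}(E_1,r)$ and $Y=\{d_{g_2}(\cdot,E_2)>r\}$ shows that $(x,y)\notin S$. The opposite inequality is excluded in the same way, using $U^*=U^{-1}$.

Apply \eqref{eq_distance} with $E_1=E_2$ a ball in $\Omega_e$, and shrink the ball to its center. This yields
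\begin{equation}\label{eq_points}
d_{g_1}(x,p)=d_{g_2}(y,p),\qquad (x,y)\in S,\quad p\in\Omega_e .
\end{equation}

\emph{Step 3: The set $S$ is a graph.} Consider the two projections $\pi_1,\pi_2:S\to\R^n$. They are injective by \eqref{eq_points} and Lemma~\ref{lem_separate}. They are proper by \eqref{eq_points} with one fixed $p$, and hence they are closed maps. They are also surjective. Indeed, $X=\R^n\setminus\pi_1(S)$ is open, and \eqref{eq_support} with $Y=\R^n$ gives $UL^2(X)=\{0\}$, so that $X$ is empty; for $\pi_2$ use $U^{-1}$. Both projections are therefore homeomorphisms, and $S$ is the graph of the homeomorphism $\Phi=\pi_2\circ\pi_1^{-1}$ of $\R^n$. Taking $x=p$ in \eqref{eq_points} shows that $\Phi(p)=p$ for $p\in\Omega_e$.

\emph{Step 4: The map $\Phi$ is an isometry.} Let $E\subset\R^n$ be an open ball. For open $X\Subset E$, \eqref{eq_support} with $Y=\R^n\setminus\Phi(\overline X)$ gives $UL^2(X)\subset L^2(\Phi(E))$. Exhausting $E$ by such sets, we get $UL^2(E)\subset L^2(\Phi(E))$. The same reasoning for $U^{-1}$ and $\Phi^{-1}$ gives the reverse inclusion. By \eqref{eq_distance},
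\[
d_{g_1}(x,E)=d_{g_2}(\Phi(x),\Phi(E)),\qquad x\in\R^n .
\]
Shrinking $E$ to its center $x'$ and using the continuity of $\Phi$, we obtain $d_{g_1}(x,x')=d_{g_2}(\Phi(x),\Phi(x'))$ for all $x,x'\in\R^n$. By Theorem~\ref{thm_MS}, $\Phi$ is a $C^\infty$ diffeomorphism and $g_1=\Phi^*g_2$.
\end{proof}

\end{document}
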